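# Long-time limits of mean curvature flow in closed three-manifolds: a short proof by Gauss–Bonnet on annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mramor and Sun proved that an almost regular mean curvature flow in a closed three-manifold either becomes extinct or subconverges to a smooth embedded minimal surface with integer multiplicities. We give a short proof. It uses neither Ilmanen's regularity theorem nor the graphical decomposition lemma and removable singularity theorem behind it. One application of Gauss–Bonnet separates the sheets of the limit near any point, whether or not curvature concentrates there.

## 1. Introduction

Let $(N,g)$ be a closed Riemannian three-manifold. Surfaces are smooth, and may be disconnected or nonorientable. We write $|\cdot|$ for area or length, and identify a surface with its multiplicity-one varifold.

**Theorem A** (Mramor–Sun [MS, Theorem 1.1]). *Let $M_t$ be an almost regular flow starting from a closed embedded two-sided surface in $N$. Either the flow becomes extinct in finite time, or there are times $t_i\to\infty$ such that*
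$$M_{t_i}\longrightarrow m_1\Sigma_1+\dots+m_k\Sigma_k$$
*as varifolds. Here $k\ge1$, the $m_j$ are positive integers, and the $\Sigma_j$ are pairwise disjoint, closed, smoothly embedded minimal surfaces.*

Almost regular flows were introduced by Bamler and Kleiner [BK, Definition 2.6]. Such a flow comes with a Brakke flow $(\mu_t)_{t\ge0}$, and extinction means that $\mu_t=0$ for large $t$. We use only two properties, both contained in the definition.

* **(F1)** There is $G$ such that, for almost every $t$, the slice $M_t$ is a closed embedded surface of genus at most $G$, and $\mu_t$ is its area measure.
* **(F2)** For $0\le t\le t'$,
$$\mu_{t'}(N)+\int_t^{t'}\!\!\int_{M_\tau}|H|^2\,d\tau\le\mu_t(N)<\infty .$$
This is Brakke's inequality with test function $1$.

They reduce Theorem A to a statement about sequences of surfaces.

**Theorem B.** *Let $M_i\subset N$ be nonempty closed embedded surfaces with*
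$$\sup_i|M_i|<\infty,\qquad \inf_i\chi(M_i)>-\infty,\qquad \int_{M_i}|H|^2\to0 .$$
*Then a subsequence converges as varifolds to a sum $m_1\Sigma_1+\dots+m_k\Sigma_k$ as in Theorem A.*

*Proof of Theorem A from Theorem B.* Suppose the flow does not become extinct. By (F2), $\mu_t\neq0$ for every $t$, the masses are bounded, and $\int_0^\infty\int_{M_t}|H|^2\,dt<\infty$. Choose times $t_i\to\infty$ as in (F1) with $\int_{M_{t_i}}|H|^2\to0$. Since $\chi(M_{t_i})\ge-2G$, Theorem B applies. ∎

### Previous results

When the $M_i$ are minimal, Theorem B belongs to the compactness theory of Choi–Schoen [CS], Anderson [An] and White [W]. With only integral control of $H$, the method is due to Ilmanen [I, §4], who used it for tangent flows in $\mathbb R^3$; see also [BK, Lemma 2.13].

Sun [Su, Theorem 5.5] adapted Ilmanen's argument to obtain Theorem B under an area growth hypothesis. He deduced Theorem A for smooth flows when $N$ has nonnegative sectional curvature and parallel Ricci curvature. Mramor and Sun proved the general case. The main difficulty is that the limit can have multiplicity greater than one [ChS], so Allard's regularity theorem does not apply to it directly.

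The simplest proof I know of in the literature [I, Su, MS] has five steps.

1. Bound the area ratios using a parabolic monotonicity formula.
2. Away from the finitely many points where $|A|^2$ concentrates, apply Simon's approximate graphical decomposition lemma [S2, Lemma 2.1]. It writes $M_i$ locally as a union of discs, each a Lipschitz graph outside a family of small "pimples".
3. Apply Allard's theorem to the limit of each disc.
4. Use embeddedness and the maximum principle to show that limit discs which meet coincide.
5. Extend the limit across the concentration points by a removable singularity theorem [G], [CS, Proposition 1].

### What is new

The contribution is the proof, which eliminates steps 2 and 5.

Near an arbitrary point $p$, we cut $M_i$ along two spheres centred at $p$, chosen so that the cut curves are almost great circles. The outer radius stays bounded below, while the inner radius tends slowly to zero. Gauss–Bonnet shows that each piece between the spheres has at most one outer boundary curve. Its area is therefore at most about that of a flat disc. Its inner boundary has length tending to zero, so its limit is stationary in the whole ball, *including $p$*. Allard's theorem then applies at $p$.

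Thus no part of $M_i$ has to be written as a graph, and there are no exceptional points. Step 1 is replaced by a standard elliptic inequality, proved below in a few lines. The only nonelementary results we quote are the three textbook theorems in §2, which correspond to the tools already needed in steps 3 and 4. We do not address the isotopy description of the sheets in [MS, §2.2], which is not part of Theorem A.

Several ideas are borrowed. Applying Allard's theorem sheet by sheet is Ilmanen's strategy. Estimating the curvature of spherical slices by the coarea formula comes from his local Gauss–Bonnet estimate [I, §1]. Inequality (4) is Simon's [S2, §1], and Simon's proof of his decomposition lemma also uses slicing and Gauss–Bonnet. Counting almost-great circles by Gauss–Bonnet is familiar from the theory of ends of minimal surfaces [JM].

## 2. Tools and notation

**Allard's compactness theorem** ([Al, 6.4]; [S1, 42.7–42.8]). Let $V_i$ be integral $2$-varifolds of bounded mass in an open set $U\subset N$. Suppose that for every compact $F\subset U$,
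$$\sup\{|\delta V_i(X)| : |X|\le1,\ \operatorname{spt}X\subset F\}\to0 .$$
Then a subsequence converges to a stationary integral varifold in $U$, possibly zero.

**Allard's regularity theorem** ([Al, §8]; [S1, 24.2]). There is $\alpha=\alpha(N,g)\in(0,1)$ with the following property. Let $W$ be a stationary integral $2$-varifold in a geodesic ball $B_R(p)$, with $R<\alpha$, with $p\in\operatorname{spt}W$, and with mass at most $(1+\alpha)\pi R^2$. Then near $p$, $W$ is a smooth embedded minimal surface of multiplicity one.

As usual, these Riemannian statements follow from the Euclidean ones by embedding $N$ isometrically, and elliptic regularity upgrades $C^{1,\beta}$ to smooth.

**Hopf's lemma** ([GT, Lemma 3.4]). Let $w$ be $C^2$ on a closed disc and solve a homogeneous, linear, uniformly elliptic equation with bounded coefficients. If $w>0$ in the open disc and $w(x_0)=0$ at a boundary point, then $Dw(x_0)\ne0$. Since $w(x_0)=0$, no sign condition on the zeroth-order coefficient is needed.

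Given $p\in N$, put $r=\operatorname{dist}(p,\cdot)$, $B_s=\{r<s\}$ and $S_s=\{r=s\}$. Fix $r_0$ below the injectivity radius of $N$. On $B_{r_0}$, uniformly in $p$,
$$\nabla(r\nabla r)=\mathrm{Id}+O(r^2).\tag{1}$$
We take $r_0$ so small that the error has norm at most $1/2$. The letter $C$ denotes constants depending only on $(N,g)$ and $r_0$.

A *height function* is a function $z(\exp_p x)=\langle x,v\rangle$ on $B_{r_0}$, where $v\in T_pN$ is a unit vector. It satisfies $|z|\le r$ and $|\nabla z|+|\nabla^2z|\le C$.

For a surface $M$, let $A$, $H$ and $K$ be its second fundamental form, mean curvature vector and Gauss curvature. Along $M$, put
$$a=|(\nabla r)^\perp|,\qquad b=|\nabla^Mr|,\qquad\text{so that } a^2+b^2=1 .$$
For a compact surface $D$ with outward conormal $\eta_D$, and a Lipschitz vector field $X$, the divergence theorem reads
$$\int_D\operatorname{div}_DX=-\int_D\langle H,X\rangle+\int_{\partial D}\langle X,\eta_D\rangle .\tag{2}$$

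The rest of the paper proves Theorem B.

## 3. Integral bounds

By Cauchy–Schwarz, $\int_{M_i}|H|\to0$. By (2) and Allard's compactness theorem, we may assume that $M_i$ converges to a stationary integral varifold $V$.

The Gauss equation $|A|^2=|H|^2-2K+2\sec_N(TM_i)$ and the Gauss–Bonnet theorem give
$$\sup_i\int_{M_i}\big(|A|^2+|K|\big)<\infty .\tag{3}$$

Next, for every $p\in N$ and $0<\tau<r_0$,
$$\frac{|M_i\cap B_\tau|}{\tau^2}+\int_{M_i\cap(B_{r_0}\setminus B_\tau)}\frac{a^2}{r^2}\ \le\ C|M_i|+\frac14\int_{M_i}|H|^2 .\tag{4}$$
To see this, write the left side as $\int_{M_i}f$, where $f=\tau^{-2}$ on $B_\tau$, $f=a^2/r^2$ on $B_{r_0}\setminus B_\tau$, and $f=0$ elsewhere. By (1), the field
$$X=\big(\max(r,\tau)^{-2}-r_0^{-2}\big)_+\,r\nabla r$$
satisfies $\operatorname{div}_{M_i}X\ge2f-C$ and $|X^\perp|^2\le f$ almost everywhere on $M_i$. So (2) gives
$$2\int f-C|M_i|\le\int|H|\sqrt f\le\int f+\frac14\int|H|^2,$$
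which is (4).

Taking $p\in M_i$ and letting $\tau\to0$ in (4) gives $\pi\le C|M_i|+o(1)$. Hence $V\ne0$. Inequality (4) also gives a constant $C_0$ with
$$|M_i\cap B_\tau|\le C_0\tau^2\qquad\text{for all } i,\ p \text{ and } \tau<r_0.\tag{5}$$

Now fix any $p\in N$. Our conclusions at $p$, Lemmas 2 and 3, concern only $V$. We may therefore pass to subsequences that depend on $p$.

By (3) and (4), the measures with density $|A|^2+|K|+a^2/r^2$ on $M_i\cap B_{r_0}$ have bounded mass. We may assume that they converge weakly to a finite measure $\sigma$ on $N$. Put $\omega(\rho)=\sigma(\overline B_{2\rho}\setminus\{p\})$. Then, for $0<\rho'\le\rho<r_0/2$,
$$\limsup_{i\to\infty}\int_{M_i\cap\{\rho'\le r\le2\rho\}}\Big(|A|^2+|K|+\frac{a^2}{r^2}\Big)\le\omega(\rho),\qquad\text{and}\qquad\lim_{\rho\to0}\omega(\rho)=0 .\tag{6}$$
This holds whether or not $\sigma$ has an atom at $p$.

## 4. Spheres that cut in almost-great circles

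Suppose that $M=M_i$ is transverse to $S_s$. Along $\Gamma=M\cap S_s$, let $T$ be a unit tangent, and put
$$\eta=\nabla^Mr/b,\qquad \kappa=-\langle\nabla_TT,\eta\rangle .$$
Thus $\kappa$ is the geodesic curvature of $\Gamma$ as the boundary of $M\cap B_s$.

Set $\Lambda=12C_0$ and let $0<\delta\le1$. Call $s$ a *$\delta$-good radius* for $M$ if $M$ is transverse to $S_s$ and the following hold, with $\Gamma$ allowed to be empty.

* **(a)** $|\Gamma|\le\Lambda s$.
* **(b)** For every component $\gamma$ of $\Gamma$, both $|\gamma|/s$ and $\int_\gamma\kappa$ lie within $\delta$ of $2\pi$.
* **(c)** Some height function $z$ satisfies $|z|\le\delta s$ on all of $\Gamma$.

By (a) and (b), $\Gamma$ then has at most $\Lambda$ components.

**Lemma 1.** *Fix $\delta\in(0,1]$. For every sufficiently small $\rho>0$, all but finitely many $M_i$ have a $\delta$-good radius in $(\rho,2\rho)$.*

*Proof.* **Curvature of a slice.** On a transverse slice $\Gamma=M\cap S_s$, write
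$$\nabla_TT=\mathbf k-h\nabla r,$$
where $\mathbf k$ is the curvature vector of $\Gamma$ in $S_s$ and $h=\nabla^2r(T,T)$. By (1), $h=1/s+O(s)$ and $0<h\le2/s$.

The vector $\mathbf k$ is orthogonal to $T$ and $\nabla r$, so its component normal to $M$ has length $b|\mathbf k|$. Taking components normal to $M$ therefore gives $b|\mathbf k|\le|A|+ha$. Taking components along $\eta$ gives $|\kappa-hb|\le|\mathbf k|$. Since $1-b\le a$, we obtain
$$|\mathbf k|\le e,\qquad|\kappa-h|\le2e,\qquad\text{where } e=\frac{|A|+2a/r}{b}.\tag{7}$$

**Choice of radius.** Suppose the lemma fails. By (6), there are $\rho_n\to0$ and indices $i_n$ such that $M_{i_n}$ has no $\delta$-good radius in $(\rho_n,2\rho_n)$, while
$$\int_{Z_n}\Big(|A|^2+\frac{a^2}{r^2}\Big)\to0,\qquad Z_n=M_{i_n}\cap\{\rho_n<r<2\rho_n\}.$$
The coarea formula, (5) and Cauchy–Schwarz give
$$\int_{\rho_n}^{2\rho_n}|Z_n\cap S_s|\,ds\le4C_0\rho_n^2,\qquad
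\int_{\rho_n}^{2\rho_n}\!\!\int_{Z_n\cap S_s}e\;ds\le\int_{Z_n}\Big(|A|+\frac{2a}r\Big)=o(\rho_n).$$
A nonnegative function exceeds three times its mean on at most a third of an interval. With Sard's theorem, this gives $s_n\in(\rho_n,2\rho_n)$ such that the slice $\Gamma_n=M_{i_n}\cap S_{s_n}$ is transverse and
$$|\Gamma_n|\le\Lambda s_n,\qquad\int_{\Gamma_n}e\to0 .\tag{8}$$
We reach a contradiction by showing that some $s_n$ is $\delta$-good. We may assume that every $\Gamma_n$ is nonempty.

**Convergence to great circles.** Identify $S_{s_n}$ with the unit sphere in $T_pN=\mathbb R^3$ by $x\mapsto\exp_p(s_nx)$, and divide its metric by $s_n^2$. The resulting metrics $g_n$ converge smoothly to the round metric.

Let $\gamma_n$ be any component of $\Gamma_n$. Parametrize it by $g_n$-arclength, as a map $\mathbb R\to\mathbb R^3$ whose period $L_n\le\Lambda$ is its $g_n$-length. The integral $\int|\mathbf k|$ is scale invariant, and it tends to zero by (7) and (8). Since the metrics and their Christoffel symbols converge to the round ones,
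$$|\gamma_n'|\to1\ \text{ uniformly},\qquad\int_0^{L_n}|\gamma_n''+\gamma_n|\to0 .$$
Because $\gamma_n'$ has mean zero,
$$|\gamma_n'(0)|\le\int_0^{L_n}|\gamma_n''|\le L_n+o(1).$$
Thus $\liminf L_n\ge1$, and so $\gamma_n''+\gamma_n\to0$ in $L^1_{\rm loc}(\mathbb R)$. By variation of constants, a subsequence converges in $C^1_{\rm loc}$ to a great circle $u\cos t+v\sin t$, with $L_n\to2\pi\ell$ for an integer $\ell\ge1$.

Take this circle as the equator. For large $n$, longitude increases strictly along $\gamma_n$, so latitude is a $2\pi\ell$-periodic function $\phi$ of longitude. The function $\phi(\theta+2\pi)-\phi(\theta)$ has mean zero, so it vanishes somewhere. If $\ell\ge2$, this is a self-intersection of $\gamma_n$. Hence $\ell=1$.

The lower bound on $L_n$, applied to the shortest component, bounds the number of components of $\Gamma_n$. Along a subsequence this number is constant, and each component converges in $C^1$ to a great circle traversed once. Distinct great circles cross transversally, and such crossings persist under $C^1$-small perturbations. The components are disjoint, so they all converge to the same circle.

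This gives (c) for large $n$. Each component also satisfies $|\gamma_n|/s_n\to2\pi$ in the original metric. By (7) and (8),
$$\int_{\gamma_n}\kappa=\int_{\gamma_n}h+o(1)\to2\pi .$$
So (b) holds for large $n$, and (a) holds by (8). This is the desired contradiction. ∎

## 5. Separating the sheets

**Lemma 2.** *If $p\in\operatorname{spt}V$, then near $p$ the varifold $V$ is a finite sum of smooth embedded minimal surfaces through $p$.*

*Proof.* Let $\alpha$ be Allard's constant, and put
$$\delta=\min(\alpha,1/\Lambda),\qquad\lambda=\frac{2\pi+\delta}{(1+\alpha)\pi}<2 .$$
Fix $\rho<\min(\alpha,r_0)/2$ so small that:

* Lemma 1 applies to $\rho$ and to all smaller radii;
* $\omega(\rho)<1$;
* the divergence of $r\nabla r$ along every $2$-plane in $B_{2\rho}$ is at least $\lambda$.

The last condition can be met by (1).

Choose $\delta$-good radii $R_i\in(\rho,2\rho)$ for $M_i$, and pass to a subsequence with $R_i\to R$.

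For each fixed $\rho'<\rho/2$ and all large $i$, Lemma 1 gives a $\delta$-good radius in $(\rho',2\rho')$, and (6) gives $\int_{M_i\cap\{\rho'\le r\le2\rho\}}|K|\le1$. Let $\rho'$ tend to zero sufficiently slowly with $i$. We obtain $\delta$-good radii $s_i\to0$ such that
$$\int_{E_i}|K|\le1,\qquad E_i=M_i\cap\{s_i\le r\le R_i\}.$$

**Each component of $E_i$ has at most one outer boundary curve.** Let $D$ be a component. Suppose that $\partial_+D=D\cap S_{R_i}$ consists of $q_+$ curves and $\partial_-D=D\cap S_{s_i}$ of $q_-$ curves. The outward conormal of $D$ is $\eta$ on $\partial_+D$ and $-\eta$ on $\partial_-D$.

Since $D$ is connected, $\chi(D)\le2-q_+-q_-$, whether or not $D$ is orientable. Gauss–Bonnet, property (b) and the bounds $q_\pm\le\Lambda$ give
$$\begin{aligned}
2\pi(2-q_+-q_-)\ \ge\ 2\pi\chi(D)&=\int_DK+\int_{\partial_+D}\kappa-\int_{\partial_-D}\kappa\\
&\ge-1+2\pi(q_+-q_-)-2\Lambda\delta .
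\end{aligned}$$
The terms in $q_-$ cancel, leaving $4\pi q_+\le4\pi+3$. Hence $q_+\le1$.

**Each piece has a smooth limit.** Collect the components with $q_+=0$ into one piece, and let every other component be a piece by itself. After passing to a subsequence,
$$E_i=D_i^1\sqcup\dots\sqcup D_i^J,$$
where $J\le\Lambda+1$ is independent of $i$ and each piece has at most one outer boundary curve.

Apply (2) to $r\nabla r$ on $D_i^j$. The inner boundary term is nonpositive, so (b) gives
$$\lambda|D_i^j|\le R_i|\partial_+D_i^j|+R_i\int_{M_i}|H|\le(2\pi+\delta)R_i^2+o(1).$$
By the choice of $\lambda$,
$$|D_i^j|\le(1+\alpha)\pi R^2+o(1).\tag{9}$$
For any vector field $X$ supported in $B_{R_i}$ with $|X|\le1$, (2) and (a) give
$$\Big|\int_{D_i^j}\operatorname{div}_{M_i}X\Big|\le\int_{M_i}|H|+\Lambda s_i\longrightarrow0 .\tag{10}$$
Here $X$ need not vanish near $p$.

By (9), (10) and Allard's compactness theorem, along a subsequence each $D_i^j$ converges in $B_R$ to an integral varifold $W^j$. It is stationary in all of $B_R$ and has mass at most $(1+\alpha)\pi R^2$. The discarded part $M_i\cap B_{s_i}$ has area at most $C_0s_i^2\to0$. Therefore
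$$V=W^1+\dots+W^J\quad\text{in }B_R .$$
If $p\notin\operatorname{spt}W^j$, then $W^j$ vanishes near $p$. Otherwise, Allard's regularity theorem shows that $W^j$ is a smooth embedded minimal surface near $p$. ∎

## 6. The sheets coincide

**Lemma 3.** *Let $\Sigma$ and $\Sigma'$ be smooth embedded surfaces through $p$, with $\Sigma\le V$ and $\Sigma'\le V$ as varifolds near $p$. Then $T_p\Sigma=T_p\Sigma'$.*

*Proof.* Suppose the two planes differ. Then no height function has differential vanishing on both. The set of height functions is compact, and $2V\ge\Sigma+\Sigma'$ near $p$. So there is $c>0$ such that
$$\int_{\{x\in B_\rho\}}|\nabla^Pz|^2\,dV(x,P)\ge c\rho^2\tag{11}$$
for all height functions $z$ and all small $\rho$. Here $\nabla^Pz$ is the projection of $\nabla z$ to the plane $P$.

Fix $\delta\in(0,1]$ and then a small $\rho$. For large $i$, take a $\delta$-good radius $s_i\in(\rho,2\rho)$ and a height function $z_i$ as in (c). We have
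$$\operatorname{div}_{M_i}(z_i\nabla z_i)\ge|\nabla^{M_i}z_i|^2-Cr .$$
Apply (2) on $M_i\cap\overline B_{s_i}$. By (a), (c) and (5),
$$\int_{M_i\cap B_{s_i}}|\nabla^{M_i}z_i|^2\le C\Big(\delta\Lambda s_i^2+C_0s_i^3+s_i\int_{M_i}|H|\Big).$$
Pass to a subsequence along which $z_i$ converges, and let $i\to\infty$. With (11), this gives
$$c\le C(4\Lambda\delta+8C_0\rho).$$
This is false when $\delta$, and then $\rho$, are small enough. ∎

*Proof of Theorem B.* The point $p$ was arbitrary, so Lemmas 2 and 3 hold at every point.

Let $p\in\operatorname{spt}V$. By Lemma 2, near $p$ we have $V=\Sigma^1+\dots+\Sigma^m$, where $m\ge1$ and the $\Sigma^j$ are smooth minimal surfaces through $p$. By Lemma 3, any two of them are tangent wherever they meet, and in particular at $p$. In normal coordinates they are therefore, near $p$, graphs of functions $u_j$ over a common disc $\{|x|<2\varepsilon\}$, with $u_j(0)=0$.

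Each $u_j$ solves the minimal surface equation of $g$. So a difference $w=u_j-u_l$ solves a homogeneous linear elliptic equation with smooth coefficients. By tangency, $Dw=0$ wherever $w=0$.

Suppose that $w(x)\neq0$ for some $|x|<\varepsilon$. Since $w(0)=0$, the largest open disc about $x$ on which $w\ne0$ has radius at most $|x|$. Its closure lies in the domain of $w$, and its boundary contains a zero of $w$. Hopf's lemma, applied to $w$ or $-w$, gives $Dw\ne0$ at that zero. This is a contradiction.

Hence all the $u_j$ agree near $0$, and $V=m\Sigma^1$ near $p$. It follows that $\operatorname{spt}V$ is a closed, smoothly embedded minimal surface, on which $V$ has locally constant positive integer multiplicity. It is nonempty by §3. Being compact, it has finitely many components $\Sigma_1,\dots,\Sigma_k$. These are pairwise disjoint, and
$$V=m_1\Sigma_1+\dots+m_k\Sigma_k .$$
This proves Theorem B, and with it Theorem A. ∎
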